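\documentclass[11pt,a4paper]{article}
\usepackage{amsmath,amssymb}

\newcommand{\C}{\mathbb{C}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cX}{\mathcal{X}}
\newcommand{\ch}{\mathrm{ch}}
\newcommand{\ind}{\mathrm{ind}}
\newcommand{\rk}{\mathrm{rk}}
\newcommand{\Br}{\mathrm{Br}}
\newcommand{\Ext}{\mathrm{Ext}}
\newcommand{\Tr}{\mathrm{Tr}}
\newcommand{\HH}{\mathrm{H}}
\newcommand{\Qed}{\unskip\nolinebreak\hfill\hbox{\quad $\square$}}
\newcommand{\para}[2]{\par\bigskip\noindent\refstepcounter{section}\label{#1}%
\textbf{\thesection.#2}\quad}

\begin{document}
\begin{center}
{\bfseries\Large Weil classes and the index of Brauer classes}
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\para{intro}{~Introduction.}
Let $X$ be a complex abelian variety and $F$ a subfield of $\mathrm{End}^0(X)$ containing the identity. Put $V_X=\HH^1(X,\Q)$ and $r=\dim_FV_X$. The elements of
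$$W_F=\textstyle\bigwedge^r_FV_X\subseteq\HH^r(X,\Q)$$
are the Weil classes. Weil \cite{We} showed that they can be Hodge classes without being polynomials in divisor classes, and Moonen and Zarhin \cite{MZ} determined exactly when this happens. Whether these exceptional classes are algebraic is a central open case of the Hodge conjecture.

For imaginary quadratic $F$, the first complete families were treated by Schoen \cite{Sc}. Markman \cite{Ma} proved algebraicity for all fourfolds and all split sixfolds of Weil type, and the preprint \cite{O2} announces it for split eightfolds. The Hodge conjecture for abelian varieties of CM-type is proved in \cite{O1}; see also \cite{Mi}. All of these are statements with rational coefficients.

In this paper we study an integral question, which involves only the function field of $X$. Suppose $r=2n$. To a suitable prime $\lambda$ of $F$ one can attach unramified algebras over $\C(X)$, each a tensor product of $n$ cyclic algebras. We ask:
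\begin{itemize}
\item[\textbf{Q1:}] what does the index of such an algebra say about $W_F$?
\item[\textbf{Q2:}] what is this index?
\end{itemize}

Criterion~\ref{crit} answers Q1 for every $F$ and in every dimension: on a general $X$, a single zero divisor in one of these algebras forces the Weil classes to be algebraic. Our main result, Theorem~\ref{main}, answers Q2 for general fourfolds and split sixfolds of Weil type, at all split primes $\ell\geq5$. The zero divisors do exist, and the index is as small as Hodge theory allows. The theorem implies Markman's theorem. For periods prime to $6$ it also implies the period--index conjecture for abelian threefolds, due to Hotchkiss and Perry \cite{HP}. Neither result is used in the proof, although our construction is modelled on Markman's.

We obtain no new case of the rational Hodge conjecture, because we can verify the hypothesis of the criterion only in families where algebraicity was already known.

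\para{defs}{}
Let $\ell$ be a prime that splits completely in $F$ and such that $\cO_F\otimes\Z_\ell$ preserves $T_\ell X=\HH_1(X,\Z_\ell)$. Then $T_\ell X=\bigoplus_{\lambda\mid\ell}T_\lambda$, with each $T_\lambda$ free of rank $r=2n$ over $\Z_\ell$. Fix $\lambda$, and let
$$\beta\colon T_\lambda\times T_\lambda\longrightarrow\Q_\ell/\Z_\ell$$
be an alternating form. In suitable coordinates $x_1,\dots,x_{2n}$ on $T_\lambda$ it is represented by
\begin{equation}\label{eq:b}
b=\frac{x_1\wedge x_2}{m_1}+\dots+\frac{x_{2n-1}\wedge x_{2n}}{m_n}\,,
\end{equation}
where $m_1\geq\dots\geq m_n\geq1$ are powers of $\ell$. We call $(m_1,\dots,m_n)$ the \textsl{type} of $\beta$.

Extended by zero on the other summands, $\beta$ is an element of $\HH^2(X,\Q/\Z)$. Let $\alpha_\beta$ be its image in $\Br(X)$. Over $\C(X)$ this is the class of a tensor product of cyclic algebras of degrees $m_1,\dots,m_n$. Hence $\ind(\alpha_\beta)$ divides $m_1\cdots m_n$, with equality precisely if the product is a division algebra.

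We call $(X,F)$ \textsl{general} if $W_F$ consists of Hodge classes and the subspaces $\bigwedge^j_FV_X\subseteq\HH^j(X,\Q)$ with $0<j<r$ contain no non-zero Hodge class.

Now let $F=K$ be imaginary quadratic. Then $X$ is of \textsl{Weil type} if $K$ acts on its tangent space with multiplicities $(n,n)$. Polarizations $h$ are always taken to satisfy $\varphi^*h=\varphi\bar\varphi\cdot h$ for $\varphi\in K$, so that they correspond to Hermitian forms on $\HH_1(X,\Q)$. We call $X$ \textsl{split} if this form is hyperbolic for some $h$. A very general member of a complete polarized family of Weil type has the special unitary group as its Hodge group (see \cite{We}, \cite{vG}), and so is general in our sense.

\para{main}{~Theorem.}
{\slshape Let $K$ be an imaginary quadratic field, and let $X$ be either a split abelian sixfold of Weil type $(n=3)$ or any abelian fourfold of Weil type $(n=2)$. Let $\ell\geq5$ and $\lambda$ be as in section~\ref{defs}, and let $\beta$ be a form of type $(m_1,\dots,m_n)$ on $T_\lambda$. Then
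$$\ind(\alpha_\beta)\quad\text{divides}\quad m_1\cdots m_{n-1}\,,$$
with equality if $(X,K)$ is general.}

\medskip
The lower bound is part of Criterion~\ref{crit}. The upper bound is proved in sections \ref{curves}--\ref{four}.

\para{twisted}{}
We recall some facts about twisted sheaves; see \cite{HS}, \cite{L2}. Let $B\in\HH^2(X,\Q)$, and choose $q\geq1$ with $qB$ integral. A \textsl{$B$-twisted complex} is a perfect complex twisted by the $\mu_q$-gerbe with class $qB$. This notion depends only on $B$ modulo $\HH^2(X,\Z)$. Let $\alpha_B\in\Br(X)$ be the class of the gerbe.

Topologically the twist can be removed by a twisted line bundle with first Chern class $B$. A $B$-twisted complex $G$ therefore defines a class $G^{\mathrm{top}}$ in topological $K$-theory, and we put $\ch(G)=\exp(-B)\,\ch(G^{\mathrm{top}})$.
\begin{itemize}
\item[(a)] The class $\exp(B)\,\ch(G)$ is integral, because the Chern character of a topological vector bundle on a torus is integral.
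\item[(b)] The class $\ch(G)$ is algebraic. It suffices to check this for a twisted vector bundle, and then $\ch(G)$ is a $q$-th root of the Chern character of the ordinary bundle $G^{\otimes q}$.
\item[(c)] The ranks of $B$-twisted complexes are the multiples of $\ind(\alpha_B)$.
\item[(d)] Under tensor products, twists add and Chern characters multiply. If $B$ is a rational divisor class, there is a $B$-twisted line bundle with Chern character $\exp(-B)$.
\end{itemize}

\para{crit}{~Criterion.}
{\slshape Let $(X,F)$ be general, with $F$ and $n$ arbitrary, and let $\beta$ be as in section~\ref{defs}.

\textup{(i)} The index of $\alpha_\beta$ is divisible by $m_1\cdots m_{n-1}$.

\textup{(ii)} If it is smaller than $m_1\cdots m_n$, then all classes in $W_F$ are algebraic.}

\medskip\noindent
\textbf{Proof.} Let $G$ be a $\beta$-twisted complex of rank $\ind(\alpha_\beta)$, and put $\kappa=\ch(G)$. The exponential of an integral class of degree $2$ on $X$ is integral. So, by (a), the class $\exp(b)\kappa$ has coefficients in $\Z_\ell$, where $b$ is as in (\ref{eq:b}).

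We view cohomology classes as alternating forms on $T_\ell X$. The restriction of a class of degree $j$ to $T_\lambda$ depends only on its component in $\bigwedge^j_FV_X$. This subspace is the sum of the eigenspaces on which $F^*$ acts by the characters $\sigma^j$, for $\sigma\colon F\to\C$. The projection onto it is therefore a rational combination of operators $\varphi^*$ with $\varphi\in F$, and it preserves algebraic classes. As $X$ is general, it follows that $\kappa$ has the same restriction to $T_\lambda$ as $\rk(G)+w$, for some algebraic class $w\in W_F$.

Restrict $\exp(b)\kappa$ further to the submodule $x_{2n-1}=x_{2n}=0$ of $T_\lambda$. The top coefficient is $\rk(G)/m_1\cdots m_{n-1}$, which gives (i). If $w=0$, the top coefficient on $T_\lambda$ itself is $\rk(G)/m_1\cdots m_n$. So in the situation of (ii) we have $w\neq0$. Since $\varphi^*w=\varphi^r\cdot w$ and the $r$-th powers span $F$ over $\Q$, all of $W_F$ is then algebraic. \Qed

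\para{remarks}{~Remarks.}
(i) The use of twisted Hodge classes to bound the index from below is taken from Hotchkiss \cite{Ho} and de Jong and Perry \cite{dJP}. It cannot give more than Criterion~\ref{crit}~(i). Indeed, $m_1\cdots m_{n-1}-(x_1\wedge\dots\wedge x_{2n})/m_n$ is a $\Q_\ell$-combination of Hodge classes, and its product with $\exp(b)$ is integral. Thus Theorem~\ref{main} says that on a general $X$ the index equals the Hodge-theoretic index.

(ii) Take $\beta$ of type $(\ell,\dots,\ell)$. The theorem and the criterion together show that $W_K$ is algebraic on general split sixfolds and general fourfolds of Weil type. By specialization this gives Markman's theorem.

(iii) Let $Y$ be any abelian threefold and $\ell\geq5$, and choose $K$ in which $\ell$ splits. Then $X=Y\otimes\cO_K$ is a split sixfold of Weil type with $T_\lambda=T_\ell Y$. Every class of period $\ell^a$ in $\Br(Y)$ is the restriction to $Y\subset X$ of some $\alpha_\beta$ with $m_1=\ell^a$, so its index divides $\ell^{2a}$. This is the theorem of \cite{HP} for periods prime to $6$.

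(iv) The following ideas come from \cite{Ma}: the use of ideal sheaves of translates of a genus $3$ curve, the passage from an exterior product of two such sheaves to a sixfold of Weil type by a derived equivalence, and the twisted deformation by semiregularity. In \cite{Ma} the two sheaves live on the same Jacobian and have the same Chern character. We use two different curves with isogenous Jacobians, and attach to them two different orders of $K$, one maximal at $\ell$ and the other not. This asymmetry produces the Brauer class and the rank that we need. The passage from sixfolds to fourfolds adapts an argument of Schoen \cite{Sc}.

\para{curves}{}
For a perfect complex $E$ on a smooth projective variety $Z$, let
$$\sigma_E\colon\Ext^2(E,E)\longrightarrow\textstyle\bigoplus_p\HH^{p+2}(Z,\Omega^p_Z)$$
be the semiregularity map of \cite{BF1}. One calls $E$ \textsl{semiregular} if $\sigma_E$ is injective. We use two known results.
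\begin{itemize}
\item[(A)] Let $Z$ be an abelian variety. The space $\Pi_Z=\HH^1(Z,\cO_Z)\oplus\HH^0(Z,T_Z)$ acts on $\HH^*(Z,\C)$ by cup product and contraction, and these operators anticommute. The image of $\sigma_E$ contains $\bigwedge^2\Pi_Z\cdot\ch(E)$. (The space $\bigwedge^2\Pi_Z$ is the second Hochschild cohomology of $Z$, and its action on $\ch(E)$ factors through $\sigma_E$; see \cite{BF2}, \cite{Ma}.)
\item[(B)] Let $\mathcal Z\to S$ be a smooth projective family over a smooth complex variety, and let $E$ be a semiregular perfect complex on a fibre $Z_0$, with $\Ext^i(E,E)=0$ for $i<0$. If the flat continuation of $\ch(E)$ remains a Hodge class, then $E$ extends to a perfect complex over an \'etale neighbourhood of $0$ in $S$. (The obstructions vanish by \cite{Pr}, which extends \cite{BF1}. The formal deformation is algebraized by means of \cite{L1}.)
\end{itemize}

Let $C$ be a non-hyperelliptic curve of genus $3$, with Jacobian $(J,\theta)$. Let $G\subset J$ be a subgroup of order $N$ such that $C$ embeds in $Y=J/G$, and let $I\subset\cO_Y$ be the ideal sheaf of $C$. We identify the rational cohomology of $Y$ with that of $J$. The inverse image of $C$ in $J$ consists of $N$ disjoint translates, so
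\begin{equation}\label{eq:chI}
\ch(I)=1-N\theta^2/2+N\theta^3/3\,.
\end{equation}

If $C$ is very general, it embeds in $J/G$ for every finite $G$. For if $p\neq q$ and $p-q$ is torsion, then $C$ has a map to $\PP^1$ that is totally ramified over $0$ and $\infty$ and has at most $6$ other branch points. Such curves lie in countably many families of dimension at most $5$.

\para{ext}{~Lemma.}
{\slshape The spaces $\Ext^i(I,I)$ for $i=0,1,2$ have dimensions at most $1,6,6$. The spaces $\bigwedge^i\Pi_Y\cdot\ch(I)$ for $i=0,1,2$ have dimensions at least $1,6,6$.}

\medskip\noindent
\textbf{Proof.} We have $\mathcal Hom(I,I)=\cO_Y$, and $\mathcal Ext^1(I,I)$ is the normal bundle $N_C$. The map $\HH^1(T_C)\to\HH^1(T_Y|_C)$ is dual to the multiplication $\HH^0(\omega_C)^{\otimes2}\to\HH^0(\omega_C^2)$, which is surjective. Hence $h^0(N_C)=3$, and $\dim\Ext^1(I,I)\leq h^1(\cO_Y)+3=6$. Serre duality gives the same bound for $\Ext^2(I,I)$.

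For the second assertion we look at terms of lowest degree in (\ref{eq:chI}). Applying $\Pi_Y$ gives the leading terms $\HH^{0,1}$ and $\theta\wedge\HH^{0,1}$. Applying $\bigwedge^2\Pi_Y$ gives, among others, the leading terms $\HH^{0,2}$ and $\theta\wedge\HH^{0,2}$. Each of these four spaces has dimension $3$. \Qed

\para{data}{}
We now fix $K$, $\ell\geq5$, $\lambda$ and a power $m>1$ of $\ell$. Write $K=\Q(\delta)$ with $\delta^2=-d$ and $d$ squarefree, and embed $K$ in $\Q_\ell$ by means of $\lambda$. Note that $2\delta$ is a unit in $\Z_\ell$.

Put $N_1=1+dm^2$. Choose a positive multiple $f$ of $N_1$ such that $f$ and $N_2=1+df^2$ are prime to $\ell$. This excludes three residues of $f$ modulo $\ell$, so it is possible as $\ell\geq5$. The integers $N_1$, $N_2$, $\ell$ are pairwise coprime. Hence there is an integer $t$ with
$$mt\equiv-1\pmod{N_1},\qquad ft\equiv-1\pmod{N_2},\qquad t-\delta\in m\Z_\ell^*\,.$$
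Put
$$\tau=t+\delta,\qquad\mu=f\tau\bar\tau/m\,.$$
Then $\tau$ and $\bar\tau/m$ are units in $\Z_\ell$, and $\mu$ is a positive integer prime to $\ell$. The two congruences show that $N_1N_2$ divides $t^2+d$, hence also $\mu$.

Let $(J_1,\theta_1)$ be a very general principally polarized abelian threefold. Let $\psi\colon J_1\to J_2$ be the quotient by a maximal isotropic subgroup of $J_1[\mu]$ isomorphic to $(\Z/\mu)^3$. Then $J_2$ has a principal polarization $\theta_2$ with $\psi^*\theta_2=\mu\theta_1$, and it is again very general. The kernel of $\psi^\dagger=\mu\psi^{-1}$ is also isomorphic to $(\Z/\mu)^3$. Choose cyclic subgroups
$$G_1\subset\ker\psi,\qquad G_2\subset\ker\psi^\dagger$$
of orders $N_1$ and $N_2$. Section~\ref{curves} gives ideal sheaves $I_i$ on $Y_i=J_i/G_i$. From now on we write $Y=Y_1\times Y_2$.

Let $H=\HH_1(J_1,\Q)$, with the alternating form $\theta=\theta_1$. Using $\psi$ we write $\HH_1(Y,\Q)=H\otimes\Q^2$. A symmetric $2\times2$ matrix $M$ then defines a class $\theta\otimes M$ of type $(1,1)$ on $Y$. The classes $\theta_1$ and $\theta_2$ correspond to $\mathrm{diag}(1,0)$ and $\mathrm{diag}(0,\mu)$. We claim that
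$$\theta\otimes\begin{pmatrix}1+mt&m\mu\\ m\mu&\mu(1+ft)\end{pmatrix}$$
is integral on $Y$. The diagonal terms are multiples of $N_1\theta_1$ and $N_2\theta_2$, which are integral because the $G_i$ are cyclic. The mixed term is $m$ times the pairing $\theta_2(\psi x,y)=\theta_1(x,\psi^\dagger y)$ between $\HH_1(Y_1,\Z)$ and $\HH_1(Y_2,\Z)$. The first expression is integral at the primes not dividing $N_2$, and the second at the primes not dividing $N_1$. This proves the claim.

Let $L$ be a line bundle with this class. Let $X_0$ be the dual of $Y$, and let $E$ be the Fourier--Mukai transform \cite{Mu} of $(I_1\boxtimes I_2)\otimes L$. It is a perfect complex on $X_0$.

\para{semireg}{~Lemma.}
{\slshape The complex $E$ is semiregular, and $\Ext^i(E,E)=0$ for $i<0$.}

\medskip\noindent
\textbf{Proof.} The groups $\Ext^i(E,E)$ are those of the sheaf $I_1\boxtimes I_2$. They vanish for $i<0$, and by Lemma~\ref{ext} and the K\"unneth formula $\dim\Ext^2(E,E)\leq6+36+6=48$.

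The space $\bigwedge^2\Pi_Y\cdot\ch(I_1\boxtimes I_2)$ is the sum, over $i+j=2$, of the spaces
$$\big(\textstyle\bigwedge^i\Pi_{Y_1}\cdot\ch(I_1)\big)\otimes\big(\bigwedge^j\Pi_{Y_2}\cdot\ch(I_2)\big)\,.$$
The sum is direct, because the first factor lies in $\bigoplus_p\HH^{p,p+i}(Y_1)$. So its dimension is at least $48$. Multiplication by $\ch(L)$ normalizes $\Pi_Y$, and the cohomological Fourier transform carries $\Pi_Y$ to $\Pi_{X_0}$. By (A), the rank of $\sigma_E$ is therefore at least $48$, and $\sigma_E$ is injective. \Qed

\para{weil}{}
We have $\HH^1(X_0,\Z)=\HH_1(Y,\Z)\subset H\otimes\Q^2$. Let $e_1,e_2$ be the standard basis of $\Q^2$, and identify a symmetric matrix $Q=(Q_{ij})$ with the polynomial $\sum Q_{ij}e_ie_j$. Let $\theta^\vee\in\bigwedge^2H$ be the class of the polarization dual to $\theta$. We write $[Q]=\theta^\vee\otimes Q\in\HH^2(X_0)$. For rational $Q$ this is a divisor class, which is ample if $Q$ is positive definite. Put
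$$k=\mu e_1-\tau e_2,\qquad\bar k=\mu e_1-\bar\tau e_2\,.$$

Let $\varphi\in K$ act on $\Q^2$ with eigenvalue $\varphi$ on $\bar k$ and $\bar\varphi$ on $k$. This makes $X_0$ a sixfold of Weil type, polarized by
$$h=[k\bar k]=[(\mu e_1-te_2)^2+de_2^2]\,.$$
It is split: if $H'\subset H$ is Lagrangian, the annihilator of $H'\otimes\Q^2$ is a $K$-stable Lagrangian subspace for $h$. The space $W_K\otimes K$ is spanned by generators $w$ of $\bigwedge^6(H\otimes k)$ and $\bar w$ of $\bigwedge^6(H\otimes\bar k)$. Both have product zero with $h$.

All isogenies in section~\ref{data} have degree prime to $\ell$, so $\HH^1(X_0,\Z_\ell)=T_\ell J_1\otimes\Z_\ell^2$. The vectors $k,\bar k$ form a basis of $\Z_\ell^2$, as their determinant is $2\delta\mu$. Hence $\cO_K\otimes\Z_\ell$ preserves $T_\ell X_0$, and $T_\lambda$ is dual to $T_\ell J_1\otimes\bar k$. Finally, define the rational divisor class
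$$B=\frac{[\tau\bar k^2+\bar\tau k^2]}{4d\mu^2m}\,.$$
Since $\tau$, $\bar\tau/m$ and $4d\mu^2$ are units in $\Z_\ell$, the image of $B$ in $\HH^2(X_0,\Q_\ell/\Z_\ell)$ is a form $\beta_0$ of type $(m,m,m)$ on $T_\lambda$.

\para{chern}{~Lemma.}
{\slshape \textup{(i)} The class $\kappa=\exp(-B)\,\ch(E)$ lies in $\Q[h]+W_K$.

\textup{(ii)} The rank of $E$ lies in $m^2\Z_\ell^*$.}

\medskip\noindent
\textbf{Proof.} We write $\Tr$ for the trace from $K$ to $\Q$, applied to coefficients. If $N=1+ds^2$ with $s\neq0$, then comparing the terms of degree at most $3$ in $\theta$ shows that (\ref{eq:chI}) can be written as
$$\ch(I)=\Tr\big(\gamma_s\exp((-1+s\delta)\theta)\big),\qquad\gamma_s=\frac{1+s\delta}{2s\delta}\,.$$
Taking $s=m$ and $s=f$ we find
\begin{equation}\label{eq:sum}
\ch\big((I_1\boxtimes I_2)\otimes L\big)=\Tr\big(\gamma_m\gamma_f\exp(\theta\otimes M)\big)+\Tr\big(\gamma_m\bar\gamma_f\exp(\theta\otimes M')\big),
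\end{equation}
where
$$M=\begin{pmatrix}m\tau&m\mu\\ m\mu&\mu f\tau\end{pmatrix},\qquad
M'=\begin{pmatrix}m\tau&m\mu\\ m\mu&\mu f\bar\tau\end{pmatrix}.$$
The relation $m\mu=f\tau\bar\tau$ gives
$$\det M=2\delta\tau m\mu f,\qquad M^{-1}=\frac{k\bar k}{2\delta m\mu^2}+\frac{e_1e_2}{m\mu}\,,$$
and shows that $M'$ has rank one, with kernel spanned by $k$.

Put $B'=-[e_1e_2]/m\mu$. The Fourier transform of $\exp(\theta\otimes M)$ is a scalar multiple of $\exp(-[M^{-1}])$, so it lies in $\exp(B')\,K[h]$.

Up to signs, the cohomological Fourier transform is Poincar\'e duality. It may therefore be computed, up to a scalar, with respect to any linear decomposition of $H\otimes K^2$. We use the decomposition $(H\otimes e_1)\oplus(H\otimes k)$, in which $M'$ becomes $\mathrm{diag}(m\tau,0)$. The transform of $\exp(\theta\otimes M')$ is then a multiple of $w\wedge\exp(-[e_1^2]/m\tau)$. This equals $w\wedge\exp(B')$, because
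$$e_1^2/\tau-e_1e_2/\mu=e_1k/\tau\mu\qquad\text{and}\qquad w\wedge[e_1k]=0\,.$$
Thus $\exp(-B')\,\ch(E)\in\Q[h]+W_K$.

From $\tau\bar k-\bar\tau k=2\delta\mu e_1$ and $\bar k-k=2\delta e_2$ we obtain
$$-4d\mu\,e_1e_2=\tau\bar k^2-2t\,k\bar k+\bar\tau k^2\,.$$
So $B-B'$ is a rational multiple of $h$, and (i) follows.

The rank of $E$ is the integral of (\ref{eq:sum}) over $Y$. For any symmetric matrix $A$ we have $\int_Y\exp(\theta\otimes A)=(\det A)^3/\mu^3N_1N_2$. Hence
$$\rk(E)=\frac{m^2f^2}{N_1N_2}\,\Tr\big(2\delta(1+m\delta)(1+f\delta)\tau^3\big)\,.$$
The element inside the trace is a unit in $\Z_\ell$, since $1+m\delta$ and $1+f\delta$ have norms $N_1$ and $N_2$. Its conjugate is divisible by $m^3$. So the trace is a unit, which proves (ii). \Qed

\para{deform}{}
Let $V=\HH_1(X_0,\Q)$. The complex structures on $V\otimes\mathbb R$ that commute with $K$ and are polarized by $h$ form a connected Hermitian domain $\mathfrak D$. For $z\in\mathfrak D$ let $X_z$ be the corresponding abelian variety with lattice $\HH_1(X_0,\Z)$. We identify its cohomology with that of $X_0$.

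\para{all}{~Lemma.}
{\slshape Every $X_z$ carries a $B$-twisted complex with Chern character $\kappa$.}

\medskip\noindent
\textbf{Proof.} Choose $q\geq3$ with $qB$ integral. Let $S$ be the quotient of $\mathfrak D$ by the principal congruence subgroup of level $q$ in the special unitary group of $V$, and let $\cX\to S$ be the universal abelian scheme. The $q$-torsion of $\cX$ is constant. By Lemma~\ref{chern}~(i), $\kappa$ is a global flat section that is a Hodge class on every fibre.

Let $\mathcal L$ be a line bundle on $X_0$ with class $q^2B$, and let $\mathcal S$ be its direct image under multiplication by $q$. As $\mathcal L$ is invariant under translation by $X_0[q]$, the pull-back of $\mathcal S$ under multiplication by $q$ is $\mathcal L^{\oplus\nu}$, with $\nu=q^{12}$. Hence $c_1(\mathcal S)=\nu B$, and the bundle $P_0$ of lines in $\mathcal S$ is the quotient $(X_0\times\PP^{\nu-1})/X_0[q]$ for a projective representation of $X_0[q]$. The same representation defines a Severi--Brauer scheme
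$$p\colon P=(\cX\times\PP^{\nu-1})/\cX[q]\longrightarrow\cX\,.$$
Put $\xi=c_1(T_{P/\cX})/\nu$. On $P_0$ we have $c_1(\cO(1))=\xi-p^*B$.

Consider $E'=p^*E\otimes\cO(1)$ on $P_0$. It has the same $\Ext$ groups as $E$, and $\sigma_{E'}=\ch(\cO(1))\cup p^*\sigma_E$ is injective. Its Chern character $p^*\kappa\cdot\exp(\xi)$ is a Hodge class on all fibres of $P\to S$. By (B), $E'$ extends over a connected \'etale neighbourhood $S'\to S$.

Let $\mathcal N$ be the tautological twisted line bundle on $P$, with Chern character $\exp(\xi)$. Each $P_s\to X_s$ is topologically the projectivization of $\mathcal S$, so $\mathcal N$ is twisted by $-p^*B$ on each fibre. Therefore $Rp_*(E'\otimes\mathcal N^{-1})$ is a family of $B$-twisted complexes over $S'$. Its Chern character is $\kappa$ on $X_0$, hence on all fibres.

An arbitrary point of $S$ is the image of the closed point of a discrete valuation ring whose generic point lifts to $S'$. The abelian scheme over this ring is regular, so our twisted complex extends from its generic fibre to a twisted perfect complex on the whole scheme. Its restriction to the closed fibre has Chern character $\kappa$. \Qed

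\para{transfer}{~Lemma.}
{\slshape Let $(X,h_X)$ be a polarized sixfold of Weil type whose Hermitian form is hyperbolic, and suppose that $\cO_K\otimes\Z_\ell$ preserves $T_\ell X$. Let $\beta$ be of type $(m,m,m)$ on $T_\lambda$. Then there is a $\beta$-twisted complex on $X$ with Chern character in $\Q[h_X]+W_K$ and rank in $m^2\Z_\ell^*$.}

\medskip\noindent
\textbf{Proof.} Hyperbolic Hermitian spaces of the same dimension are isometric, so we can identify $(\HH_1(X,\Q),h_X)$ with $(V,h)$. The unitary group $U$ of $V$ satisfies $U(\Q_\ell)=\mathrm{GL}(T_\lambda\otimes\Q)$, and $U(\Q)$ is dense in $U(\Q_\ell)$ by the Cayley transform. All pairs consisting of a lattice and a form of type $(m,m,m)$ on it are conjugate under this general linear group, and their stabilizers are open. We may therefore choose the identification so that $T_\lambda X=T_\lambda X_0$ and $\beta=\beta_0$. The complex structure of $X$ is now a point $z\in\mathfrak D$.

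Choose $\varphi\in\cO_K$ with $\varphi\equiv1$ modulo $m\Z_\ell$, and sufficiently divisible by $\bar\lambda$ and by a suitable finite set of primes other than $\ell$. Then $\varphi$ defines an isogeny $X\to X_z$, and $\varphi^*B$ is integral away from $\ell$. At $\ell$ we have $\varphi^*\beta_0=\beta$. So $\varphi^*B$ has image $\beta$ in $\HH^2(X,\Q/\Z)$. As $\varphi^*$ preserves $\Q[h]+W_K$, the pull-back of the complex of Lemma~\ref{all} has the required properties. \Qed

\para{four}{~Proof of Theorem~\ref{main}.}
By Criterion~\ref{crit}~(i) only the upper bound remains. Put $m=m_n$. If $m=1$ there is nothing to prove.

Let $T'\subset T_\lambda$ be the sublattice on which $x_{2i-1}$ is divisible by $m_i/m$ for all $i$. It defines an isogeny $X'\to X$ of degree $\prod_i(m_i/m)$, and the restriction $\beta'$ of $\beta$ to $T'$ has type $(m,\dots,m)$. The index of $\alpha_\beta$ divides this degree times $\ind(\alpha_{\beta'})$. So we may assume that $\beta$ has type $(m,\dots,m)$, and we must show that $\ind(\alpha_\beta)$ divides $m^{n-1}$. Recall that this index is a power of $\ell$. For $n=3$ the assertion now follows from Lemma~\ref{transfer} and (c).

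Let $n=2$, and choose a polarization of $X$. Its Hermitian form has signature $(2,2)$, so it is isotropic by Meyer's theorem. It is thus the sum of a hyperbolic plane and a plane $R$ of signature $(1,1)$. Let $(Z,h_Z)$ be an abelian surface of Weil type with an action of $\cO_K$ and with Hermitian form $-R$. Then $X\times Z$ is split.

The space $W_K(Z)$ consists of divisor classes orthogonal to $h_Z$. Its integral classes span the $\Z_\ell$-module generated by volume forms $w_\lambda$ on $T_\lambda Z$ and $w_{\bar\lambda}$ on $T_{\bar\lambda}Z$. Choose divisors $D,D'$ with classes in $W_K(Z)$ such that $D\equiv w_\lambda$ and $D'\equiv w_{\bar\lambda}$ modulo $m$. Then $D\cdot D'$ is prime to $\ell$, and $\beta+D/m$ is a form of type $(m,m,m)$ on $T_\lambda(X\times Z)$.

Let $G$ be the complex that Lemma~\ref{transfer} gives for this form. Let $\mathcal M$ be a $(-D/m)$-twisted line bundle on $Z$ with Chern character $\exp(D/m)$. The direct images $G_\pm$ of $G\otimes\mathcal M(\pm D')$ under $X\times Z\to X$ are $\beta$-twisted complexes. By Riemann--Roch,
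$$\rk(G_\pm)=\int_Z\ch(G)|_Z\cdot\exp(D/m\pm D')\,.$$
The Weil classes of $X\times Z$ have degree $6$, so $\ch(G)|_Z$ is a polynomial in $h_Z$. Since $h_Z\cdot D'=0$, we get
$$\rk(G_+)-\rk(G_-)=2\,\rk(G)\,(D\cdot D')/m\ \in\ m\Z_\ell^*\,.$$
By (c), $\ind(\alpha_\beta)$ divides $m$. \Qed

\para{end}{}
We close with the limits of the method. The condition $\ell\geq5$ is needed for the choice of $f$ in section~\ref{data}, and we do not know whether the theorem holds for $\ell=2$ or $3$. The dimension enters through section~\ref{curves}: a curve in a threefold has codimension $2$, and yet its translates can be disjoint. We have no substitute for this in higher dimension.

Criterion~\ref{crit} is subject to neither restriction. It applies, for instance, to general abelian varieties of Weil type for any CM-field. For each of these, a zero divisor in one tensor product of cyclic algebras over $\C(X)$ would prove that its Weil classes are algebraic. Theorem~\ref{main} shows that such zero divisors exist for $n=2$, and for $n=3$ in the split case, when $F$ is imaginary quadratic.

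\begin{thebibliography}{BF2}
\small
\bibitem[BF1]{BF1} R.-O.~Buchweitz and H.~Flenner, \textsl{A semiregularity map for modules and applications to deformations}, Compositio Math.\ 137 (2003).
\bibitem[BF2]{BF2} R.-O.~Buchweitz and H.~Flenner, \textsl{The global decomposition theorem for Hochschild (co-)homology of singular spaces via the Atiyah--Chern character}, Adv.\ Math.\ 217 (2008).
\bibitem[vG]{vG} B.~van Geemen, \textsl{An introduction to the Hodge conjecture for abelian varieties}, in: Algebraic cycles and Hodge theory, Lecture Notes in Math.\ 1594, Springer, 1994.
\bibitem[Ho]{Ho} J.~Hotchkiss, \textsl{Hodge theory of twisted derived categories and the period-index problem}, preprint, 2022.
\bibitem[HP]{HP} J.~Hotchkiss and A.~Perry, \textsl{The period-index conjecture for abelian threefolds and Donaldson--Thomas theory}, preprint, 2024.
\bibitem[HS]{HS} D.~Huybrechts and P.~Stellari, \textsl{Equivalences of twisted K3 surfaces}, Math.\ Ann.\ 332 (2005).
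\bibitem[dJP]{dJP} A.~J.~de Jong and A.~Perry, \textsl{The period-index problem and Hodge theory}, preprint, 2022.
\bibitem[L1]{L1} M.~Lieblich, \textsl{Moduli of complexes on a proper morphism}, J.\ Algebraic Geom.\ 15 (2006).
\bibitem[L2]{L2} M.~Lieblich, \textsl{Twisted sheaves and the period-index problem}, Compositio Math.\ 144 (2008).
\bibitem[Ma]{Ma} E.~Markman, \textsl{Cycles on abelian $2n$-folds of Weil type from secant sheaves on abelian $n$-folds}, arXiv:2502.03415.
\bibitem[Mi]{Mi} J.~S.~Milne, \textsl{On the Hodge, Tate, and standard conjectures for abelian varieties}, arXiv:2612.32557.
\bibitem[MZ]{MZ} B.~J.~J.~Moonen and Yu.~G.~Zarhin, \textsl{Weil classes on abelian varieties}, J.\ reine angew.\ Math.\ 496 (1998).
\bibitem[Mu]{Mu} S.~Mukai, \textsl{Duality between $D(X)$ and $D(\hat X)$ with its application to Picard sheaves}, Nagoya Math.\ J.\ 81 (1981).
\bibitem[O1]{O1} OpenAI, \textsl{The rational Hodge conjecture for CM abelian varieties}, preprint, 2026.
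\bibitem[O2]{O2} OpenAI, \textsl{Algebraicity of Weil classes on split abelian eightfolds}, preprint, 2026.
\bibitem[Pr]{Pr} J.~P.~Pridham, \textsl{Semiregularity as a consequence of Goodwillie's theorem}, Forum Math.\ Sigma 12 (2024).
\bibitem[Sc]{Sc} C.~Schoen, \textsl{Hodge classes on self-products of a variety with an automorphism}, Compositio Math.\ 65 (1988); Addendum, ibid.\ 114 (1998).
\bibitem[We]{We} A.~Weil, \textsl{Abelian varieties and the Hodge ring}, Collected Papers, vol.~III, Springer, 1979.
\end{thebibliography}
\end{document}
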